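\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sz}{\mathsf{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Exact simulation of the first-passage time\\ of fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The known exact algorithms for first-passage times of diffusions rely on the Markov property. We remove this restriction. For a one-dimensional equation with nonlinear, time-dependent drift, driven by a fractional Brownian motion with any Hurst parameter $H\in(0,1)$, we construct an algorithm which returns after finitely many operations a random variable having exactly the law of the first-passage time. No time horizon is imposed. The moments of the cost are bounded by moments of the passage time itself. They are all finite for confining drifts, and in particular for the fractional Ornstein--Uhlenbeck process. The method is based on a pathwise form of the fractional Girsanov weight, on a proposal whose acceptance probability does not decrease with time, and on a resampling step along dilations of the path.
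\end{abstract}

\section*{Introduction}
The firing of a neuron, the overflow of a buffer and the activation of a barrier contract are all described by the first time a random signal reaches a threshold. In many such situations the noise has memory, and fractional Brownian motion is the standard model: see \cite{ROT} for spike trains and \cite{Norros} for storage systems. The mathematical problem concerns the solution of
\begin{equation}\label{eq:sde}
\dint X_t=b(t,X_t)\,\dint t+\dint B_t,\qquad X_0=0,
\end{equation}
where $B$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$, and the time
\[
\tau_L:=\inf\{t\ge0:\ X_t=L\},\qquad L>0 .
\]

For $H\ne1/2$ no formula for the law of $\tau_L$ is known, even when $b=0$. The analytical results consist of tail exponents \cite{Molchan}, bounds on Laplace transforms \cite{DN} and expansions around $H=1/2$ \cite{DW}. Simulation is therefore the main tool, but a time grid misses short excursions above the level. Caramellino and Pacchiarotti \cite{CP} reduce this error by large deviation estimates for pinned Gaussian processes. Walter and Wiese \cite{WW} refine the grid only near the level. Their method applies to fractional Brownian motion plus a deterministic function, has a fixed final resolution, and misses a crossing with small probability. Chen, Dong and Ni \cite{CDN} construct paths with an almost sure error at most $\varepsilon$, at a cost which is a power of $1/\varepsilon$; for equations they require $H>1/2$. All these methods give approximations of $\tau_L$.

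Exact methods are well developed for Brownian noise. After the work of Beskos and Roberts \cite{BR} on paths, Herrmann and Zucca \cite{HZ} simulated $\tau_L$ directly when $b=b(x)$ and $(b^2+b')/2$ is non-negative and bounded, and then treated exit times \cite{HZ2}. Multivariate diffusions at fixed times were sampled exactly by Blanchet and Zhang \cite{BZ}, and with finite expected cost by Blanchet, Jin and Liu \cite{BJL}. All these constructions use the Markov property.

This paper gives an exact algorithm for $\tau_L$ in \eqref{eq:sde}, for every $H\in(0,1)$ and on the whole half-line (Theorem \ref{thm:main}). To our knowledge, no such algorithm was available for $H\neq1/2$. The algorithm of \cite{HZ} draws a Brownian passage time and accepts it with a probability obtained from Girsanov's and It\^o's formulas, using a Bessel bridge. In the fractional case there is no explicit proposal law, no It\^o formula of the same kind and no such bridge. Nor can the process be restarted at intermediate times to keep the acceptance probability large. We proceed in the opposite order:
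\[
\begin{array}{l}
\mbox{Step 1. Accept or reject a path, of which only finitely many digits are computed.}\\
\mbox{Step 2. Replace its passage time by an explicit number with the same conditional law.}
\end{array}
\]
Four observations make this possible.
\begin{itemize}
\item In dimension one, the stochastic integral in the fractional Girsanov weight equals an absolutely convergent integral of the path. Its quadratic part cancels by antisymmetry, and only the cube of the increments remains.
\item Because of this cancellation, a Taylor scheme with polynomially decreasing mesh has a likelihood ratio which is controlled path by path, uniformly in time. The acceptance probability in Step 1 is then a constant.
\item A fractional path is close to its maximum on few dyadic intervals. Crossings can therefore be decided without error at a cost polynomial in the number of digits.
\item Dilations, corrected by a Cameron--Martin shift, move the passage time linearly. This reduces Step 2 to a one-dimensional rejection sampling.
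\end{itemize}
Several tools are borrowed. Poisson thinning comes from \cite{BR}, the linear Bernoulli factory from Huber \cite{Huber}, and decisions by successive approximation from the series method \cite{Devroye}. Our expansion of $B$ is of the type of \cite{MST}. Drawing its large coefficients first is the record-breaker idea of \cite{BCD,CDN}. Searching near the maximum is the idea of \cite{WW}; for Brownian motion such searches are analysed in \cite{CHH,GVM}.

Section \ref{sec:1} describes the algorithm and proves that it is exact. Section \ref{sec:eff} bounds its cost. Section \ref{sec:t0} treats passages before a fixed time, Section \ref{sec:conf} treats confining drifts, and Section \ref{sec:ex} gives examples and the limits of the result.

\section{Rejection sampling for fractional diffusions}\label{sec:1}
The process $B$ is defined on $\R$, with $B_0=0$ and $\E(B_t-B_s)^2=|t-s|^{2H}$. We put $X=B$ at negative times.

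\begin{assumption}\label{A}
The drift belongs to $\mathcal C^2([0,\infty)\times\R)$. A known constant $M\ge1$ bounds its first and second derivatives, and satisfies $|b(t,0)|\le M$ and $b(t,x)\,\mathrm{sgn}(x)\le M$ for all $t,x$.
\end{assumption}

As in \cite{BR,HZ}, we compute with real numbers. Each of the following counts as one operation: arithmetic, comparison, integer part, memory access, $\exp$, $\log$, $\cos$, the Gaussian distribution function and its inverse, a uniform random draw, and an evaluation of $b$, $\partial_tb$ or $\partial_xb$. The algorithm stores finitely many constants, which depend only on $H,L,M$.

\begin{thm}\label{thm:main}
Let $H\in(0,1)$. Suppose that Assumption \ref{A} holds and that $\tau_L<\infty$ a.s. Then Algorithm (A1) followed by Algorithm (A2) stops a.s., and its outcome has the law of $\tau_L$. The total number $\mathcal N$ of operations satisfies
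\[
\E[\mathcal N^p]\le C_p\,\E\big[(1+\tau_L)^{\kappa p}\big]\qquad\mbox{for all }p\ge1,
\]
where $\kappa$ depends only on $H,L,M$, and $C_p$ only on $p,H,L,M$.
\end{thm}

\begin{rem}
Only the values of $b$ below $L$ matter, so $b$ may be modified above $L$ to meet Assumption \ref{A}. A curved threshold $L(t)$, with three bounded continuous derivatives, becomes the level $L(0)$ for the drift $b(t,x+L(t)-L(0))-L'(t)$. This drift satisfies Assumption \ref{A} if $b$ or $L(\cdot)$ is bounded.
\end{rem}

Throughout, $C$ is a constant depending only on $H,L,M$, which may change at each occurrence. Parameters denoted by $K$ are at least $2$. A number is \emph{known} if it is stored exactly. It is \emph{$K$-accessible} if, for every $n\ge1$, it can be approximated within $2^{-n}$ in $(Kn)^C$ operations. A procedure has \emph{cost polynomial in $K$} if the $p$-th moment of its number of operations is at most $C_pK^{Cp}$ for every $p\ge1$.

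We use two elementary facts. A $K$-accessible number can be compared with a fresh uniform variable at polynomial cost, since more than $n$ digits are needed with probability at most $C2^{-n}$. Polynomial cost is also preserved when a procedure is repeated a random number of times with polynomially bounded moments, by the Minkowski and Cauchy--Schwarz inequalities.

\subsection{Girsanov's transformation without stochastic integral}
We fix exponents such that
\[
\max(\tfrac{2H}3,2H-1)<\alpha<H<\alpha'<\min(1,2H),\qquad \max(0,H-\tfrac12)<\varsigma<\min(\alpha,\tfrac12).
\]
Then $\gamma:=\min(3\alpha,1+\alpha)>2H$. For a path $Y$ with $Y_0=0$, let $N(Y)$ be the least $N\ge2$ such that
\[
|Y_{t+r}-Y_t|\le N(1+|t|)\max(|r|^\alpha,|r|^{\alpha'})\qquad\mbox{for all }t,r\in\R .
\]
All paths below have $N(Y)<\infty$. The variable $N(B)$ has Gaussian tails (see Lemma \ref{lem:frame}).

The spectral density of $B$ is $f(\xi)=c_H|\xi|^{-1-2H}$, with $c_H=\Gamma(2H+1)\sin(\pi H)/2\pi$. We identify a Cameron--Martin path $h_t=\int_0^tq_s\,\dint s$ with its derivative $q$. Its norm is
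\[
\|q\|^2=\frac1{4\pi^2c_H}\int|\xi|^{2H-1}|\hat q(\xi)|^2\,\dint\xi ,
\]
and $\langle\cdot,\cdot\rangle$ is the scalar product. Suppose that $q$ is supported in a unit interval divided into cells of length $\Delta$. If $q$ is $\alpha$-H\"older with constant $K$ on each cell and $|q|\le K\Delta^\alpha$, then
\begin{equation}\label{eq:sob}
\|q\|\le CK\Delta^{\alpha-\varsigma}.
\end{equation}
Indeed, $\|q\|$ is controlled by the $L^1$ norm and the Sobolev norm of order $\varsigma$. Moreover $\int|q_{t+r}-q_t|^2\dint t$ is at most $CK^2(r^{2\alpha}+r\Delta^{2\alpha-1})$ for $r\le\Delta$, and at most $CK^2\Delta^{2\alpha}$ for $r\geq\Delta$. It remains to integrate against $r^{-1-2\varsigma}\dint r$. The same proof applies to Hilbert-valued $q$, and to any exponent of $(\varsigma,\alpha)$ in place of $\alpha$.

We recall Girsanov's theorem \cite{DU,NO}, in the representation of \cite{MVN}:
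\begin{equation}\label{eq:mvn}
B_t=\mathrm{const}\cdot\int\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\dint W_s .
\end{equation}
For $q$ supported in $[0,\infty)$, a shift of $B$ by $\int_0^\cdot q$ corresponds to a shift of $W$ by $\int_0^\cdot\mathcal Uq$. Here $\mathcal Uq$ is a multiple of the Riemann--Liouville derivative of order $H-\frac12$. It is causal, and $\|\mathcal Uq\|_{L^2}=\|q\|$. For adapted $q$ we set
\[
\mathcal E(q)=\exp\Big(\int_0^\infty\mathcal Uq\,\dint W-\frac12\|q\|^2\Big).
\]
If Novikov's condition $\E\exp(\|q\|^2/2)<\infty$ holds, then $B-\int_0^\cdot q$ is a fractional Brownian motion under the probability $\mathcal E(q)\cdot\Pb$.

To remove the stochastic integral, we introduce
\[
D_rY(t)=2(Y_{t+r}-Y_{t-r})-(Y_{t+2r}-Y_{t-2r})
\]
and, for bounded $q$ with compact support,
\begin{equation}\label{eq:bracket}
[q,Y]=\lim_{\varepsilon\to0}\ a_H\int_\varepsilon^\infty\Big(\int q_t\,D_rY(t)\,\dint t\Big)\frac{\dint r}{r^{1+2H}} .
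\end{equation}
The constant is $a_H=(4\pi c_H\varrho)^{-1}$, where
\[
\varrho=\int_0^\infty\frac{2\sin v-\sin2v}{v^{1+2H}}\,\dint v=(2^{2H}-2)\,\Gamma(-2H)\sin(\pi H)>0
\]
(with $\varrho=2\log2$ for $H=\frac12$).

A \emph{cell drift} is a function $G(t,z)$ which vanishes for $t$ outside finitely many consecutive intervals of $[0,\infty)$, called cells. Each cell has length at most $1$, and on its closure $G$, $\partial_zG$, $\partial_z^2G$, $\partial_tG$ and $\partial_t\partial_zG$ are continuous.

\begin{lem}\label{lem:cell}
Let $G$ have a single cell $I=[a,a+\Delta]\subset[0,n]$, with $n\ge1$, and let $q_t=G(t,Y_t)$. Put
\[
|G|_I=\sup|G|+\Delta^\alpha\sup|\partial_zG|+\Delta^{2\alpha}\sup|\partial^2_zG|
+\int_I\sup_z\big(|\partial_tG|+\Delta^\alpha|\partial_t\partial_zG|\big)\dint t,
\]
where $z$ runs over the range of $Y$ on $[a-2\Delta,a+3\Delta]$. Then the integral in $r$ in \eqref{eq:bracket} converges absolutely, and
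\[
|[q,Y]|\le C\,(nN(Y))^3\,|G|_I\,\Delta^{1+\alpha-2H}.
\]
\end{lem}
\begin{proof}
The part $r\ge\Delta$ is at most $CnN(Y)\sup|G|\,\Delta^{1+\alpha-2H}$, because $\alpha<\alpha'<2H$. For smaller $r$, the inner integral in \eqref{eq:bracket} equals $2P(r)-P(2r)$, where
\[
P(r)=\int q_t(Y_{t+r}-Y_{t-r})\,\dint t=\int(q_t+q_{t+r})(Y_{t+r}-Y_t)\,\dint t .
\]
Write $s=t+r$, $d=Y_s-Y_t$ and $\beta(t,y)=\int_0^yG(t,z)\,\dint z$. Define
\begin{align}
\Theta(t,r)&=d\int_0^1\big\{G(t,Y_t)-G(t,Y_t+vd)+G(s,Y_s)-G(s,Y_s-vd)\big\}\dint v\label{eq:theta}\\
&=(q_t+q_s)\,d-\{\beta(t,Y_s)-\beta(t,Y_t)\}-\{\beta(s,Y_s)-\beta(s,Y_t)\}.\nonumber
\end{align}
After integration in $t$ the terms $\beta(t,Y_t)$ and $\beta(s,Y_s)$ cancel, so that
\[
P(r)=\int\Theta(t,r)\,\dint t-\int\{\beta(t+r,Y_t)-\beta(t-r,Y_t)\}\,\dint t .
\]
Let $\dot G(\dint u,z)$ be the derivative of $G$ in time. It is a measure with density $\partial_tG$ on $I$ and one atom at each endpoint. Define $\dot\beta$ likewise. Then $P(r)=Q(r)-2r\int\dot\beta(\dint u,Y_u)$, where
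\begin{equation}\label{eq:Q}
Q(r)=\int\Theta(t,r)\,\dint t-\int_u\int_{-r}^r\int_{Y_u}^{Y_{u+v}}\dot G(\dint u,z)\,\dint z\,\dint v .
\end{equation}
The linear term cancels: $2P(r)-P(2r)=2Q(r)-Q(2r)$.

Let $r\le2\Delta$. By the mean value theorem, the braces in \eqref{eq:theta} are at most $|d|\,|\partial_zG(s,z')-\partial_zG(t,z)|$ in absolute value, for some $z,z'$ between $Y_t$ and $Y_s$. If $t,s\in I$, the integrand of $\Theta$ is therefore bounded by
\[
|d|^3\sup|\partial_z^2G|+d^2\int_t^s\sup_z|\partial_t\partial_zG| .
\]
If exactly one of $t,s$ belongs to $I$, it is bounded by $d^2\sup|\partial_zG|$; this happens on a set of measure at most $2r$. The last term of \eqref{eq:Q} is at most $CnN(Y)r^{1+\alpha}(\sup|G|+\int_I\sup_z|\partial_tG|)$. Hence
\[
|Q(r)|\le C(nN(Y))^3|G|_I\,\Delta^{1+\alpha}(r/\Delta)^\gamma ,
\]
and the result follows from $\gamma>2H$.
\end{proof}

For a cell drift $G$ and $q_t=G(t,Y_t)$, we can now define
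\begin{equation}\label{eq:L}
\cL(G,Y)=[q,Y]-\frac12\|q\|^2-\frac12\int\partial_zG(t,Y_t)\,\dint t .
\end{equation}
For $H=\frac12$ and $G=b(z)1_{[0,S]}(t)$, this is the exponent $\int_0^{Y_S}b-\frac12\int_0^S(b^2+b')(Y_t)\,\dint t$ of \cite{BR,HZ}. We denote the Malliavin derivative by $\nabla$.

\begin{prop}\label{prop:girsanov}
\begin{enumerate}
\item[(i)] If $q$ is bounded with compact support, $\|q\|<\infty$ and $h$ is a Cameron--Martin path, then $[q,h]=\langle q,h'\rangle$.
\item[(ii)] Let $G$ be a random cell drift with deterministic cells, such that $q_t=G(t,B_t)$ is adapted and Malliavin differentiable. Suppose that $q$ and $\nabla q$ have square integrable $\alpha$-H\"older norms on each cell. Suppose also that, for almost every $t$,
\[
\nabla q_t=\partial_zG(t,B_t)\nabla B_t+\int_{[0,t)}\nabla B_s\,\mu_t(\dint s),
\]
where the signed measures $\mu_t$ have total variations which are a.s.\ integrable in $t$. Then $\mathcal E(q)=\exp\cL(G,B)$ a.s.
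\item[(iii)] For an integer $S\ge1$, the solution of \eqref{eq:sde} with drift $b1_{[0,S]}$ has density $\exp\cL(b1_{[0,S]},\cdot)$ with respect to the law of $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\[
V_\varepsilon(t)=a_H\int_\varepsilon^\infty D_rB(t)\frac{\dint r}{r^{1+2H}},\qquad
m(v)=\frac1\varrho\int_{|v|}^\infty\frac{2\sin u-\sin2u}{u^{1+2H}}\,\dint u .
\]
The function $m$ is bounded, $m(0)=1$, and $m'$ is integrable. The map $B\mapsto V_\varepsilon$ is the Fourier multiplier $2ia_H\varrho\,\mathrm{sgn}(\xi)|\xi|^{2H}m(\varepsilon\xi)$. The spectral representation of $B$ and the choice of $a_H$ give
\begin{equation}\label{eq:cov}
\E[B_sV_\varepsilon(t)]=\Sigma\Big(\frac t\varepsilon\Big)-\Sigma\Big(\frac{t-s}\varepsilon\Big),\qquad
\Sigma(x)=\frac1\pi\int_0^\infty m(v)\frac{\sin xv}v\,\dint v .
\end{equation}
In other words, for deterministic $q$, the variable $\int q_tV_\varepsilon(t)\dint t$ is the Wiener integral of $M_\varepsilon q$, where $M_\varepsilon$ is the multiplier $m(\varepsilon\xi)$. The value of this linear functional at $h$ is $\langle M_\varepsilon q,h'\rangle$. The operators $M_\varepsilon$ are uniformly bounded and tend strongly to the identity, which proves (i).

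For (ii), let $\boldsymbol\delta$ be the divergence operator. It is continuous from $\mathbb D^{1,2}$ to $L^2$, it extends It\^o's integral, and $\boldsymbol\delta(Fv)=F\boldsymbol\delta(v)-\langle\nabla F,v\rangle$ \cite[Section 1.3]{Nualart}. The last formula gives
\[
\boldsymbol\delta(M_\varepsilon q)=\int\Big\{q_tV_\varepsilon(t)-\partial_zG(t,B_t)\E[B_tV_\varepsilon(t)]-\int_{[0,t)}\E[B_sV_\varepsilon(t)]\,\mu_t(\dint s)\Big\}\dint t .
\]
By \eqref{eq:sob}, applied to $q$ and $\nabla q$, we have $M_\varepsilon q\to q$ in $\mathbb D^{1,2}$. The left-hand side thus tends to $\int\mathcal Uq\,\dint W$. An integration by parts shows that $\Sigma$ is bounded and tends to $\frac12$ at $+\infty$. So \eqref{eq:cov} is bounded, and it tends to $\frac12$ if $s=t>0$ and to $0$ if $0\le s<t$. By Lemma \ref{lem:cell} and dominated convergence, the right-hand side tends to $[q,B]-\frac12\int\partial_zG(t,B_t)\dint t$.

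For (iii), suppose first that $b$ is bounded, and take $\alpha''\in(\varsigma,\alpha)$. By interpolation, the $\alpha''$-H\"older norm of $b(t,B_t)$ on $[0,S]$ is $O(N(B)^{\alpha''/\alpha})$. Novikov's condition follows from \eqref{eq:sob}. We conclude by (ii) and the pathwise uniqueness for \eqref{eq:sde}. In general, truncate $b$ smoothly outside $\{|x|\le n\}$. This changes neither the solution nor $\cL$ on paths which stay in $(-n,n)$ up to time $S$. Then let $n\to\infty$.
\end{proof}

\subsection{Simulation of the Girsanov weight}
We say that $(G,Y)$ has \emph{size} at most $K$ if $K$ bounds $N(Y)$, the right end of the last cell, the inverse lengths of the cells, and the function $G$ and its four derivatives on the ranges of $z$ used in Lemma \ref{lem:cell}.

\begin{lem}\label{lem:est}
Let $(G,Y)$ have size at most $K$.
\begin{enumerate}
\item[(i)] There is a random variable $\Xi$ with $|\Xi|\le K^C$ and $\E\,\Xi=\cL(G,Y)$. It depends on a bounded number of values of $Y$, $G$, $\partial_zG$ and $\partial_tG$, at random known times $t$. If these values are $K\log(2+|t|)$-accessible, then $\Xi$ can be drawn and compared with a uniform variable at cost polynomial in $K$.
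\item[(ii)] There are at most $K^C$ times in $[-K^C,K^C]$, depending only on $K$ and on the cells, with the following property. From approximations within $K^{-C}$ of $Y_t$, $q_t$ and $\partial_zG(t,Y_t)$ at these times, one computes $\cL(G,Y)$ within $1$ in $K^C$ operations.
\end{enumerate}
\end{lem}
\begin{proof}
We split $[q,Y]$ over the cells. For a cell of length $\Delta$ we use \eqref{eq:bracket} when $r>\Delta$, and \eqref{eq:theta}--\eqref{eq:Q} when $r\le\Delta$. Next, $\|q\|^2=[q,h]$ with $h=\int_0^\cdot q$. Let $\chi(v)$ equal $1$ for $|v|<1$, $-1$ for $1<|v|<2$, and $0$ otherwise. Since $\int\chi=0$,
\[
\int q_tD_rh(t)\,\dint t=\iint\chi\Big(\frac{s-t}r\Big)q_tq_s\,\dint s\,\dint t=r\iint\chi(v)\,q_t(q_{t+rv}-q_t)\,\dint v\,\dint t .
\]
We use the first double integral for $r>1$ and the second for $r\le1$. In the second, the integrand is at most $K^Cr^\alpha$, unless $t$ is within $2r$ of an endpoint of a cell; there it is at most $K^C$.

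The bounds in the proof of Lemma \ref{lem:cell} are also pointwise. Thus $\cL(G,Y)=\int\Phi$, over a disjoint union of at most $K^C$ finite-dimensional domains, with $|\Phi|\le\bar\Phi$. On each domain, $\bar\Phi$ is $K^C$ times a power of $r$ on a box whose other sides have fixed lengths or lengths proportional to $r$. The total mass of $\bar\Phi$ is at most $K^C$. The mass of $\{r<r_0\}\cup\{r>1/r_0\}$ is at most $K^Cr_0^{1/C}$.

For (i), draw a point with density proportional to $\bar\Phi$, by inversion, and set $\Xi=(\int\bar\Phi)\,\Phi/\bar\Phi$. This variable is Lipschitz in the values which it uses, with constant $(K(r+1/r))^C$. Moreover $|\log r|-\log K$ has an exponential tail. This gives the cost.

For (ii), take $r_0=K^{-C}$ so that the above mass is below $1/2$. On $r_0\le r\le1/r_0$ use Riemann sums in \eqref{eq:bracket} and \eqref{eq:L}. The functions involved are $\alpha$-H\"older on each cell, with constants $K^C$.
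\end{proof}

The next lemma turns such an estimator into an acceptance event. Its proof combines Poisson thinning with Huber's factory \cite{Huber}, whose thresholds we modify to control all moments.

\begin{lem}\label{lem:coin}
Suppose that independent copies of a variable $\Xi\in[-K,K]$ with mean $z\le-1$ are available, through comparisons with uniform variables. Then an event of probability $e^z$ can be simulated at cost polynomial in $K$, each comparison counting as one operation.
\end{lem}
\begin{proof}
One comparison gives a coin of probability $p=(K+z)/2K$, and $2p\le1-1/K$. A Poisson$(K)$ number of coins of probability $2p$ all show heads with probability $e^{-K(1-2p)}=e^z$. It remains to build one such coin.

Let $a_0=2$, $a_{j+1}=a_j\exp(2^{-j-1}/K)$ and $n_j=\lceil K\rceil4^{j+1}$. Then $a_jp\le1$ for all $j$. A coin of probability $a_jp/(1+a_jp)$ is obtained by repeating the following: with probability $1/(1+a_j)$ return tails; otherwise toss the $p$-coin, and return heads if it shows heads.

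Start a walk at $i=1$ in stage $j=0$. In stage $j$ it moves down when this coin shows heads, and up otherwise. At $i=0$, return heads. At $i=n_j$, enter stage $j+1$ with probability $(a_j/a_{j+1})^{n_j}\le\exp(-2^{j+1})$, and otherwise return tails. The quantity $(a_jp)^i$, set to $0$ after returning tails, is a bounded martingale. Hence heads has probability $2p$. The duration of stage $j$ has $k$-th moment at most $C_kn_j^{2k}$, and these bounds are summable against the probabilities of reaching the stages.
\end{proof}

\subsection{The proposal path}
We first need a representation of $B$ in which a single value is cheap. Let $\theta_0(\xi)=\exp\{-1/((|\xi|-\frac12)(2-|\xi|))\}$ for $\frac12<|\xi|<2$, and $\theta_0=0$ elsewhere. Put $\theta=\theta_0/(\sum_j\theta_0(2^j\cdot)^2)^{1/2}$ and
\[
\Psi(t)=\frac1{\sqrt{2\pi}}\int e^{it\xi}\theta(\xi)\sqrt{f(\xi)}\,\dint\xi,\qquad
\psi_{jl}(t)=2^{-jH}\big(\Psi(2^jt-l)-\Psi(-l)\big).
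\]
Since $\theta\sqrt f$ is of Gevrey class $2$ and vanishes near $0$, the functions $\Psi$, $\Psi'$ and $\int_{-\infty}^\cdot\Psi$ are $O(e^{-\sqrt{|t|}/C})$. With independent standard Gaussian variables $\zeta_{jl}$, we set
\[
B_t=\sum_{j,l\in\mathbb Z}\zeta_{jl}\,\psi_{jl}(t).
\]
Let $\lambda_{jl}=2\{\log((2+|j|)(2+|l|))\}^{1/2}$. The \emph{excesses} are $e_{jl}=\mathrm{sgn}(\zeta_{jl})(|\zeta_{jl}|-\lambda_{jl})_+$. We define
\[
e=\sum e_{jl}\psi_{jl},\qquad y=B-e,\qquad \Lambda=\sum(e_{jl}^2+|e_{jl}|),\qquad N=C(1+\max|e_{jl}|).
\]
Finally, $\tilde\Pb$ is the probability with density proportional to $e^{\Lambda/10}$ with respect to $\Pb$.

\begin{lem}\label{lem:frame}
Under $\Pb$, the process $B$ is a fractional Brownian motion, finitely many excesses are non-zero, and $\E e^{\vartheta\Lambda}<\infty$ for $\vartheta<\frac12$. For a suitable constant in the definition of $N$, we have $N(y)\le C$, $N(B)\le N$ and
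\begin{equation}\label{eq:mod}
|B_{t+r}-B_t|\le N|r|^H\sqrt{\log(2+|t|+|r|+1/|r|)} .
\end{equation}
Moreover $\|e'\|^2\le\Lambda$, and $\int_{n-1}^n|e'|\le C\Lambda$ for all $n$. Under $\tilde\Pb$, the non-zero excesses can be drawn at a cost with finite moments of all orders. Afterwards, $B_t$ and $\int_0^tB$ are $N\log(2+|t|)$-accessible.
\end{lem}
\begin{proof}
Parseval's identity on $[-\pi,\pi]$ gives $\sum_l\Psi(t-l)\Psi(s-l)=\int e^{i(t-s)\xi}\theta^2f\,\dint\xi$. So level $j$ of the series has spectral density $\theta(2^{-j}\xi)^2f(\xi)$, and these densities add up to $f$. The variable $|e_{jl}|$ has density at most $e^{-\lambda_{jl}^2/2}e^{-x^2/2}$ on $(0,\infty)$, and $e^{-\lambda_{jl}^2/2}=((2+|j|)(2+|l|))^{-2}$ is summable. This proves the first assertions.

Level $j$ contributes to $|B_{t+r}-B_t|$ at most
\[
C2^{-jH}\min(1,2^j|r|)\Big(\max|e_{j'l}|+\sqrt{1+|j|+\log(2+|t|+|r|)}\Big).
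\]
Summing over $j$ gives \eqref{eq:mod} and the bound on $N(B)$. The same computation without excesses bounds $N(y)$. As for any Gaussian series, the Cameron--Martin norm of $e$ is at most the $\ell^2$ norm of its coefficients. The variation of $\psi_{jl}$ on a unit interval is at most $C2^{-jH}$ for $j\ge0$ and $C2^{j(1-H)}$ for $j<0$, which bounds $\int_{n-1}^n|e'|$.

Under $\tilde\Pb$ the coefficients remain independent, and their laws are mixtures of truncated Gaussian laws. The numbers $-\log\tilde\Pb(e_{jl}=0)$ are explicit and at most $Cp_jp_l$, where $p_j=1/((1+|j|)(2+|j|))$. We draw a Poisson process on $\mathbb Z^2$ with intensity $Cp_jp_l$ by inversion, and thin it. This gives the indices of the non-zero excesses, whose values are then drawn. Every other coefficient is drawn from its truncated law when it is first needed, and stored.

Let $n'=n+\log N+\log(2+|t|)$. For an accuracy $2^{-n}$ it suffices to keep the terms with $|j|\le Cn'$ and with $l$ within $Cn'^2$ of $0$ or of $2^jt$. By Poisson's summation formula, the Riemann sum with step $2\pi/P$ for the integral defining $\Psi(t)$ equals $\sum_m\Psi(t+mP)$. It has $O(P)$ terms, and its error is $O(e^{-\sqrt P/C})$ for $|t|\le P/2$. So $P=Cn'^2$ is enough. The primitive of $\Psi$ is treated in the same way.
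\end{proof}

The proposal is a Taylor scheme driven by $B$. We divide $[n-1,n]$ into cells $[t_i,t_{i+1})$ of length $\Delta_n=(n+1)^{-\kappa_0}$, where $\kappa_0$ is a large integer. We set
\[
\bar X_t=B_t+A_t,\qquad A_t=\int_0^tg_s\,\dint s,\qquad
g_t=b(t_i,\bar X_{t_i})+\partial_xb(t_i,\bar X_{t_i})(B_t-B_{t_i})
\]
for $t\in[t_i,t_{i+1})$, and $A_t=0$ for $t\le0$. Its defect is $q_t=b(t,\bar X_t)-g_t=G(t,B_t)$, where
\[
G(t,z)=b(t,z+A_t)-b(t_i,\bar X_{t_i})-\partial_xb(t_i,\bar X_{t_i})(z-B_{t_i}).
\]
For an integer $n$, put $R_n=\exp\cL(G1_{[0,n]},B)$.

\begin{prop}\label{prop:scheme}
One can choose $\kappa_0$, depending only on $H,L,M$, so that the following hold for every $n\ge1$.
\begin{enumerate}
\item[(i)] On $[0,n]$ we have $|A|+|g|\le CNn^2$, and $\bar X_t$, $A_t$, $g_t$ are $Nn$-accessible. Also $\|g1_{[0,n]}\|\le CNn^C$.
\item[(ii)] $R_n=\mathcal E(q1_{[0,n]})$ a.s., and
\begin{equation}\label{eq:small}
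\Big(\sum_{m\ge1}\|q1_{[m-1,m]}\|\Big)^2\le\frac{1+\Lambda}{10},\qquad |\log R_n|\le\frac{1+\Lambda}{10}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
In Steps 1 and 2, the constants do not depend on $\kappa_0$ once $M\Delta_1\le1$.

\emph{Step 1: growth.} By Assumption \ref{A}, $b(t,x)=\vartheta-\lambda x$, with $|\vartheta|\le M$ and $0\le\lambda\le M$ depending on $(t,x)$. On a cell of length $\Delta$ contained in $[0,n]$, this gives
\[
|A_{t_{i+1}}|\le(1-\lambda\Delta)|A_{t_i}|+C\Delta\big(1+\sup_{[0,n]}|B|\big).
\]
The bound on $A$ and $g$ follows.

\emph{Step 2: the block $[n-1,n]$.} Write $\Delta=\Delta_n$. On each cell, $q$ is $\alpha$-H\"older with constant $Cn^CN$ and vanishes at the left endpoint. By \eqref{eq:sob},
\begin{equation}\label{eq:b1}
\|q1_{[n-1,n]}\|\le Cn^CN\Delta^{\alpha-\varsigma}.
\end{equation}
We decompose $[q1_{[n-1,n]},B]$ according to $B=y+e$. By Proposition \ref{prop:girsanov}(i), the part due to $e$ is at most $\sqrt\Lambda$ times \eqref{eq:b1}.

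For the part due to $y$, write $q_t=\tilde G(t,y_t)$ with $\tilde G(t,z)=G(t,z+e_t)$. Let $I=[t_i,t_{i+1}]$ be a cell, and let $z$ be in the range prescribed by Lemma \ref{lem:cell} for the path $y$. Then $|z+e_t-B_{t_i}|\le CnN\Delta^\alpha$ and $|A_t-A_{t_i}|\le Cn^2N\Delta$. Taylor's formula gives
\begin{gather*}
|\tilde G|\le Cn^CN^2\Delta^{\min(1,2\alpha)},\qquad
|\partial_z\tilde G|\le\min(2M,\,Cn^CN\Delta^\alpha),\qquad |\partial_z^2\tilde G|\le M,\\
|\partial_t\tilde G|+|\partial_t\partial_z\tilde G|\le Cn^CN+C|e'_t| .
\end{gather*}
Hence $|\tilde G|_I\le Cn^CN^2\Delta^{\gamma-\alpha}+C\int_I|e'|$. We apply Lemma \ref{lem:cell} with $N(y)\le C$, and sum over the $1/\Delta$ cells:
\begin{equation}\label{eq:b2}
|[q1_{[n-1,n]},y]|\le Cn^C\big(N^2\Delta^{\gamma-2H}+\Lambda\,\Delta^{1+\alpha-2H}\big).
\end{equation}
Finally $|\partial_zG(t,B_t)|\le Cn^CN\Delta^\alpha$. All these powers of $\Delta$ are positive, and $N^2\le C(1+\Lambda)$. Summing over the blocks, we obtain \eqref{eq:small} for $\kappa_0$ large enough.

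\emph{Step 3: the other assertions.} Writing $g=b(\cdot,\bar X)-q$ and using \eqref{eq:sob} on each block bounds $\|g1_{[0,n]}\|$. The scheme reaches time $n$ in at most $Cn^C$ steps. Each step is a Lipschitz function, with constant $(Nn)^C$, of $\bar X_{t_i}$ and of values and integrals of $B$. So at most $(Nn)^C$ digits are lost, which gives accessibility.

It remains to check the hypotheses of Proposition \ref{prop:girsanov}(ii). On $[t_i,t_{i+1})$ we have $\nabla q_t=\partial_xb(t,\bar X_t)(\nabla B_t+\int_0^t\nabla g)-\nabla g_t$ and
\[
\nabla g_t=\big(\partial_xb+(B_t-B_{t_i})\partial^2_xb\big)\nabla\bar X_{t_i}+\partial_xb\,(\nabla B_t-\nabla B_{t_i}),
\]
where in the last display the derivatives of $b$ are taken at $(t_i,\bar X_{t_i})$. By induction on the cells, $\nabla q_t$ has the required form for $t$ outside the grid, with $\mu_t$ made of a density and of atoms at earlier grid points. The H\"older norms and total variations are bounded by polynomials in $N(B)$.
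\end{proof}

\subsection{Description of the algorithm}
Let $\bar\tau$ be the first time $\bar X$ reaches $L$, and let $c$ be uniform on $[1,2)$, independent of $B$. We define an integer $k$ and the numbers $\delta$, $\sigma$, $S$ by
\[
\delta=2^k,\qquad\sigma=\bar\tau/c\in(\delta,2\delta],\qquad S=\lceil4\delta\rceil ,
\]
with $S=\infty$ if $\bar\tau=\infty$. Since $2c\delta\le S$, the integer $S$ is a stopping time for each fixed $c$. Put $\hat X_t=B_t+A_{t\wedge S}$ and $R=R_S$.

A \emph{crossing test} returns the sign of $\max_{[0,u]}(\bar X-\psi)$, for a known time $u$ and barrier $\psi$. Section \ref{sec:tests} explains how the tests we need are performed without error.

\begin{framed}
\noindent{\sc Algorithm (A1).}\\[3pt]
{\bf Step 1:} Draw $c$, and draw the non-zero excesses under $\tilde\Pb$.\\[3pt]
{\bf Step 2:} Find $k$ by crossing tests with barrier $L$ on the intervals $[0,c2^j]$, starting from $j=0$ and moving up or down.\\[3pt]
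{\bf Step 3:} Using Lemmas \ref{lem:est}(i) and \ref{lem:coin}, simulate an event of probability $R\,e^{-2-\Lambda/10}$. If it fails, discard the path and return to Step 1.\\[3pt]
{\bf Outcome:} $c$, $k$ and the accessible path $\hat X$.
\end{framed}

Lemma \ref{lem:coin} applies in Step 3, because $\log R-2-\Lambda/10\le-1$ by \eqref{eq:small}.

\begin{prop}\label{prop:A1}
Suppose that $\tau_L<\infty$ a.s. Then $\bar\tau<\infty$ a.s., and each iteration of (A1) is accepted with probability $e^{-2}/\E e^{\Lambda/10}$. The accepted pair $(c,\zeta)$ has law $R\cdot\Pb$. Under this law, $\hat X$ solves \eqref{eq:sde} with drift $b1_{[0,S]}$, for a fractional Brownian motion independent of $c$. In particular, $\bar\tau$ has the law of $\tau_L$.
\end{prop}
\begin{proof}
Fix $c$. By \eqref{eq:small} and Lemma \ref{lem:frame}, the adapted process $q1_{[0,S]}$ satisfies Novikov's condition. Under $\mathcal E(q1_{[0,S]})\cdot\Pb$, the process $\tilde B=B-\int_0^{\cdot\wedge S}q$ is therefore a fractional Brownian motion, and
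\[
\hat X_t=\tilde B_t+\int_0^{t\wedge S}b(s,\hat X_s)\,\dint s\qquad(t\ge0).
\]
As $\bar\tau\le S$, the time $\bar\tau$ has the law of $\tau_L$ under this measure. The density is positive, so $\bar\tau<\infty$ $\Pb$-a.s. By the local property of It\^o's integral and Proposition \ref{prop:scheme}(ii), the density equals $R_n$ on $\{S=n\}$. Hence it equals $R$, and $\E[R\,|\,c]=1$. Finally, $Re^{-2-\Lambda/10}\cdot\tilde\Pb=(e^{-2}/\E e^{\Lambda/10})\,R\cdot\Pb$.
\end{proof}

The passage time $c\sigma$ of the accepted path can be approximated, but it is not known. We now replace it by a known number. Fix a piecewise polynomial $\varphi\in\mathcal C^3(\R)$ with values in $[0,1]$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Put $\varphi_k=\varphi(\cdot/\delta)$, $\ell(x)=Lx^{-H}$ and
\[
V_u=c^{-H}\hat X_{cu}-\ell(c)\varphi_k(u).
\]
Then $\sigma$ is the first zero of $V$ after $\delta$. For $x\in[\frac12,3]$ we define
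\begin{gather*}
X^x_t=x^H\big(V+\ell(x)\varphi_k\big)(t/x),\\
F(x)=\cL\big(-\ell(x)\varphi_k',V\big)+\cL\big(b1_{[0,S]},X^x\big),
\end{gather*}
so that $X^c=\hat X$. The function $x\mapsto\max_{[0,\delta]}\{V-\ell(x)(1-\varphi_k)\}$ is continuous and non-decreasing, and it is negative at $c$. Let $c^*\in(c,2]$ be the supremum of the $x\in[1,2]$ at which it is negative. For $1\le x<c^*$, the path $X^x$ first reaches $L$ at time $x\sigma$.

\begin{prop}\label{prop:cond}
Under $R\cdot\Pb$, given $(k,V)$, the variable $c$ has a density proportional to $e^{F(x)}$ on $[1,c^*)$.
\end{prop}
\begin{proof}
Fix a value of $k$, and hence of $\delta$ and $S$. The event that this value occurs depends only on $c$ and on the path up to time $2c\delta\le S$. On this event $\hat X$ coincides with the solution of \eqref{eq:sde} with the deterministic cut-off $S$, driven by $\tilde B$. By Propositions \ref{prop:A1} and \ref{prop:girsanov}(iii), the law of $(c,\hat X)$ on this event has density $\exp\cL(b1_{[0,S]},\hat X)$ with respect to the product of Lebesgue measure and the law of $B$.

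For fixed $c$, the map $X\mapsto c^{-H}X_{c\,\cdot}$ preserves the law of $B$. By the Cameron--Martin formula and Proposition \ref{prop:girsanov}(ii), subtracting $\ell(c)\varphi_k$ produces the density $\exp\cL(-\ell(c)\varphi_k',V)$. Finally, the event under consideration reads
\[
\max_{[0,\delta]}\{V-\ell(c)(1-\varphi_k)\}<0\quad\mbox{and}\quad\max_{[\delta,2\delta]}V\ge0 .
\]
So $(c,V)$ has joint density $e^{F(c)}$ on this set. The second condition does not involve $c$, and the first one means $c<c^*$.
\end{proof}

Since $\sigma$ is a function of $(k,V)$, it suffices to draw $t$ with density proportional to $e^{F(t/\sigma)}$ on $J^*=[\sigma,c^*\sigma)$. Both $\sigma$ and $c^*$ can be approximated by bisection, using crossing tests. Put $K=N+S+1/\delta$. We have $N(\hat X)\le CNS^3$, so the two pairs appearing in $F(x)$ have size at most $K^C$.

\begin{framed}
\noindent{\sc Algorithm (A2).}\\[3pt]
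{\bf Step 1:} Let $m=\lceil K^{C}\rceil$. By bisection, find a known interval $J\supset J^*$ with $|J\setminus J^*|\le|J|/2m$. Cut it into $m$ equal pieces $J_1,\dots,J_m$.\\[3pt]
{\bf Step 2:} Compute numbers $F_i$ such that $F_i-5\le F(t/\sigma)\le F_i-1$ for all $t\in J_i$.\\[3pt]
{\bf Step 3:} Draw $i$ with probability proportional to $e^{F_i}$, and draw $t$ uniformly in $J_i$.\\[3pt]
{\bf Step 4:} If $t\in J^*$, simulate an event of probability $e^{F(t/\sigma)-F_i}$, using Lemmas \ref{lem:est}(i) and \ref{lem:coin}. If $t\notin J^*$, or if this event fails, return to Step 3.\\[3pt]
{\bf Outcome:} the number $t$.
\end{framed}

\begin{prop}\label{prop:A2}
If the exponent in Step 1 is large enough, then Step 2 can be carried out. Step 4 then accepts with probability at least $e^{-5}/2$, and the outcome has the law of $\tau_L$.
\end{prop}
\begin{proof}
As $t$ runs over $J_i$, the ratio $x=t/\sigma$ stays in a subinterval of $[\frac12,3]$ of length at most $2/m$. On it, $\ell(x)$ and the values of $X^x$ at the times given by Lemma \ref{lem:est}(ii) vary by at most $K^Cm^{-\alpha}$. For large $m$, a single computation thus approximates $F(t/\sigma)$ within $2$ on all of $J_i$. Adding $3$ gives $F_i$.

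At least half of each $J_i$ lies in $J^*$, which bounds the acceptance probability from below. Given all the variables drawn in (A1), the outcome has density proportional to $e^{F(t/\sigma)}$ on $J^*$. This density depends only on $(k,V)$. By Proposition \ref{prop:cond}, it is the conditional density of $c\sigma=\bar\tau$. We conclude by Proposition \ref{prop:A1}.
\end{proof}

\section{Efficiency of the algorithm}\label{sec:eff}
\subsection{Crossing tests}\label{sec:tests}
Given $c$, the tests are indexed by $k\in\mathbb Z$ and by a number $d\in[1,2]\cap2^{-\nu}\mathbb Z$, with $\nu\ge0$. They are of two kinds:
\begin{itemize}
\item $u=c2^kd$ and $\psi=L$, to find $k$ and $\sigma$;
\item $u=c2^k$ and $\psi(t)=L\{\varphi_k+(c/d)^H(1-\varphi_k)\}(t/c)$, to compare $d$ with $c^*$.
\end{itemize}
We call $\sz=2^{|k|}+\nu+1$ the size of the test. There are at most $C2^{C\sz}$ tests of size $\sz$. For each of them, $1/\sz\le u\le4\sz$, $\psi\ge L/2$, and $\psi$ is Lipschitz with constant $C\sz$.

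Let $\Phi_t=u^{-H}(\bar X_{ut}-\psi(ut))$ on $[0,1]$, and $\cM=\max\Phi$. By \eqref{eq:mod} and Proposition \ref{prop:scheme}(i), the oscillation of $\Phi$ on a dyadic interval of generation $n$ is at most the known number $w_n=(N\sz)^C\sqrt n\,2^{-nH}$.

\begin{framed}
\noindent{\sc Algorithm (A3).}\\[3pt]
Initialization: $n=1$, and the two halves of $[0,1]$ are active.\\[3pt]
{\bf Step 1:} Approximate $\Phi$ within $w_n$ at the left endpoint of each active interval. Let $\tilde\cM$ be the largest value obtained. If $|\tilde\cM|>2w_n$, stop.\\[3pt]
{\bf Step 2:} Keep the active intervals whose value is at least $\tilde\cM-4w_n$. Their halves become the active intervals. Increase $n$ by one and return to Step 1.\\[3pt]
{\bf Outcome:} the sign of $\tilde\cM$.
\end{framed}

By induction, an interval on which $\Phi$ attains $\cM$ is always kept, and $|\tilde\cM-\cM|\le2w_n$. So the outcome is correct, and the algorithm stops at the latest when $4w_n<|\cM|$. Call an interval \emph{$\eta$-high} if the maximum of $\Phi$ on it is at least $\cM-\eta$. The intervals kept in generation $n$ are $8w_n$-high. We first count high intervals for the fractional Brownian motion itself.

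\begin{lem}\label{lem:high}
Let $\psi$ be a continuous deterministic function on $[0,1]$, $\Phi=B-\psi$ and $\cM=\max\Phi$. The following bounds hold with $C$ independent of $\psi$.
\begin{enumerate}
\item[(i)] For integers $n,m\ge1$, let $\eta=2^{-nH}/(m\sqrt n)$. The probability that at least $12m$ dyadic intervals of generation $n$ are $\eta$-high is at most $C2^{-m}$.
\item[(ii)] If $\psi\ge a>0$, then $\Pb(|\cM|\le\varepsilon)\le C(1+1/a)\,\varepsilon^{H/3}$ for $0<\varepsilon\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $I_i=[i2^{-n},(i+1)2^{-n}]$, and let $\hat I_i$ be the interval with the same centre and three times the length. For $i\ge1$, translate and rescale one fixed smooth function to obtain $\phi_i\ge0$, equal to $1$ on $I_i$ and vanishing outside the interior of $\hat I_i$. Then $\|\phi_i'\|=C2^{nH}$.

Restrict $i\ge1$ to one residue class modulo $3$. For a set $\mathcal S$ of $m$ such indices, let $\mathcal A_{\mathcal S}$ be the set of paths $Y$ with the following property: the maximum of $Y-\psi$ on $\hat I_i\cap[0,1]$ is strictly larger for every $i\in\mathcal S$ than for every other index of the class. These sets are pairwise disjoint. If all the $I_i$ with $i\in\mathcal S$ are $\eta$-high, then $B+\phi\in\mathcal A_{\mathcal S}$, where $\phi=2\eta\sum_{i\in\mathcal S}\phi_i$. Since $\|\phi'\|\le C/\sqrt n$, the Cameron--Martin formula and H\"older's inequality give
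\[
\Pb(B+\phi\in\mathcal A_{\mathcal S})\le e^{n\|\phi'\|^2/2}\,\Pb(B\in\mathcal A_{\mathcal S})^{\frac n{n+1}}\le C\,\Pb(B\in\mathcal A_{\mathcal S})^{\frac n{n+1}} .
\]
There are at most $2^{nm}$ sets $\mathcal S$, and the probabilities $\Pb(B\in\mathcal A_{\mathcal S})$ add up to at most $1$. By H\"older's inequality again, the number $Z$ of high intervals in the class satisfies $\E\binom Zm\le C2^m$. As $\binom Zm\ge4^m$ when $Z\ge4m$, we get $\Pb(Z\ge4m)\le C2^{-m}$. It remains to add the three classes and the interval $I_0$.

(ii) We may assume $\varepsilon\le a/2$. Let $t_*=\varepsilon^{1/3}$. By scaling and Markov's inequality, $\max_{[0,t_*]}B<a/2$ except with probability $Ct_*^H/a$. In that case, $|\cM|\le\varepsilon$ forces $|\max_{[t_*,1]}\Phi|\le\varepsilon$. The process $B_t-B_1\E[B_tB_1]$ is independent of $B_1$, and $\E[B_tB_1]\ge t_*^2/2$ on $[t_*,1]$. Given this process, $\max_{[t_*,1]}\Phi$ is thus an increasing function of $B_1$ with slope at least $t_*^2/2$. It lies in $[-\varepsilon,\varepsilon]$ with probability at most $2\varepsilon/t_*^2=2\varepsilon^{1/3}$.
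\end{proof}

\begin{prop}\label{prop:tests}
There is a random variable $\Gamma\ge N$, with finite moments of all orders under $\Pb$, such that every test of size $\sz$ is completed in at most $(\Gamma\sz)^C$ operations.
\end{prop}
\begin{proof}
We condition on $c$; all bounds are uniform in $c$. Fix a test of size $\sz$ and an integer $m\ge\sz$. Call a path \emph{bad} if the corresponding $\Phi$ has one of the following properties:
\begin{itemize}
\item $|\cM|\le2^{-Cm}$;
\item for some $n\ge1$, at least $12(m+n)$ intervals of generation $n$ are $\eta_n$-high, where $\eta_n=2^{-nH}/((m+n)\sqrt n)$.
\end{itemize}
By self-similarity and Lemma \ref{lem:high}, $B$ is bad with probability at most $C2^{-m}$.

We transfer this bound to $\bar X$. Let $x\ge2$ be an integer. On $\{N\le x\}$, Proposition \ref{prop:scheme}(i) gives $\|g1_{[0,\lceil u\rceil]}\|\le K:=x\sz^C$. Stop the integrand $\mathcal U(g1_{[0,\lceil u\rceil]})$ when its $L^2$ norm reaches $K$; this changes nothing on $\{N\le x\}$. Girsanov's theorem and the Cauchy--Schwarz inequality then yield
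\[
\Pb(\bar X\mbox{ is bad},\ N\le x)\le e^{K^2/2}\,\Pb(B\mbox{ is bad})^{1/2}\le Ce^{K^2/2}2^{-m/2}.
\]
Take $m=(x\sz)^{C}$ with an integer exponent so large that the sum of these bounds over all tests is at most $C2^{-x}$. Let $\Gamma$ be the least integer $x\ge N$ for which $\bar X$ is bad for no test. Then $\Pb(\Gamma>x)\le\Pb(N>x)+C2^{-x}$, so $\Gamma$ has all its moments.

Now let $m=(\Gamma\sz)^C$. Since $|\cM|>2^{-Cm}$, Algorithm (A3) stops within $(\Gamma\sz)^C$ generations. In generation $n$, let $n'\le n$ be the largest positive integer with $\eta_{n'}\ge8w_n$. Then $2^{n-n'}\le(\Gamma\sz n)^C$. Every kept interval lies in an $\eta_{n'}$-high interval of generation $n'$, so at most $12(m+n)2^{n-n'}$ intervals are kept. If there is no such $n'$, then $2^n\le(\Gamma\sz n)^C$. In both cases, at most $(\Gamma\sz)^C$ values of $\Phi$ are needed in all, each with at most $(\Gamma\sz)^C$ digits. We conclude by Proposition \ref{prop:scheme}(i).
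\end{proof}

\subsection{Total number of operations}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The tests stop a.s.\ by Proposition \ref{prop:tests}, and exactness is Proposition \ref{prop:A2}. Let $\mathcal N_1$ be the cost of one iteration of (A1), including that of (A2) in case of acceptance. Step 1 of (A1) has all its moments, by Lemma \ref{lem:frame}. For the other steps we condition on $(c,\zeta)$.

Since $|\bar X_t|\le CNt^\alpha$ on $[0,1]$, we have $1/\bar\tau\le N^C$. Hence $2^{|k|}$, $S$ and $K$ are at most $(N(1+\bar\tau))^C$. Put
\[
\Gamma_1=\Gamma+\log\frac1{c-1},\qquad K_1=\Gamma_1(1+\bar\tau).
\]
The variable $\Gamma_1$ has all its moments under $\Pb$.

By Proposition \ref{prop:tests}, $k$ is found in $K_1^C$ operations, and $\sigma$ and $c^*$ are $K_1$-accessible. The pair $(G1_{[0,S]},B)$ has size at most $K_1^C$. By Proposition \ref{prop:scheme}(i) and Lemmas \ref{lem:est} and \ref{lem:coin}, Step 3 of (A1) has cost polynomial in $K_1$.

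In (A2), we have $|J^*|\ge\delta(c-1)$, so Step 1 needs at most $K_1^C$ digits of $\sigma$ and $c^*$. For a known $t$, the values of $V$ and of $X^{t/\sigma}$ are accessible, by the H\"older continuity of $\hat X$. Steps 2 to 4 thus have cost polynomial in $K_1$, and Step 4 accepts with a probability bounded from below.

It follows that $\tilde\E[\mathcal N_1^p]\le C_p\,\E[e^{\Lambda/10}K_1^{Cp}]$. By the Cauchy--Schwarz inequality,
\[
\E\big[e^{\Lambda/10}K_1^{Cp}\big]^2\le\E\big[e^{\Lambda/5}R^{-1}\Gamma_1^{2Cp}\big]\ \E\big[R\,(1+\bar\tau)^{2Cp}\big].
\]
By \eqref{eq:small}, $e^{\Lambda/5}R^{-1}\le Ce^{3\Lambda/10}$, which belongs to $L^{3/2}(\Pb)$. So the first factor is finite. The second equals $\E[(1+\tau_L)^{2Cp}]$, by Proposition \ref{prop:A1}.

Finally, the number $\mathcal I$ of iterations of (A1) is geometric, with a parameter which is an absolute constant. The event $\{\mathcal I\ge i\}$ is independent of the $i$-th iteration. Therefore $\|\mathcal N\|_p\le\|\mathcal N_1\|_p\sum_i\Pb(\mathcal I\ge i)^{1/p}$, which proves the theorem with $\kappa=2C$.
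\end{proof}

\section{First passage before a fixed time $t_0$}\label{sec:t0}
When only a bounded horizon matters, no hypothesis on $\tau_L$ is needed. Note that $b\ge-m_0$ on $\{x\le L\}$, where $m_0=M(1+L)$.

\begin{cor}\label{cor:t0}
Under Assumption \ref{A}, for every $t_0>0$, the variable $\tau_L\wedge t_0$ can be simulated exactly with $\E[\mathcal N^p]\le C_p(1+t_0)^{\kappa p}$ for all $p\ge1$. The constants do not depend on $t_0$.
\end{cor}
\begin{proof}
Let $\chi_0$ be a non-decreasing piecewise polynomial function of class $\mathcal C^2$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The drift $b+(m_0+1)\chi_0(t-t_0)$ satisfies Assumption \ref{A} with a constant independent of $t_0$. Its passage time $\tilde\tau$ satisfies $\tilde\tau\wedge t_0=\tau_L\wedge t_0$. For $t\ge t_0+1$, the event $\{\tilde\tau>t\}$ implies $B_t<L+(m_0+1)(t_0+1)-t$. Since $H<1$, we get $\E\tilde\tau^p\le C_p(1+t_0)^p$. We apply Theorem \ref{thm:main} to $\tilde\tau$.
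\end{proof}

\section{Confining drift terms}\label{sec:conf}
We now give a condition on the drift alone under which the cost of simulating $\tau_L$ has finite moments.

\begin{assumption}\label{B}
There exist $b_0>0$ and $\rho\ge0$ such that $b(t,x)\ge b_0$ for all $t\ge0$ and $x\le-\rho$.
\end{assumption}

\begin{thm}\label{thm:conf}
Under Assumptions \ref{A} and \ref{B}, for every $H\in(0,1)$ and $L>0$, the time $\tau_L$ has finite moments of all orders. It can therefore be simulated exactly, at a cost with finite moments of all orders.
\end{thm}
\begin{proof}
In this proof the constants also depend on $b_0$ and $\rho$. Considering the last time before $t$ at which $X\ge-\rho$, we obtain
\begin{equation}\label{eq:low}
X_t\ge-\rho-\sup_{0\le r\le t}(B_{t-r}-B_t-b_0r).
\end{equation}
Let $a\ge1$ be an integer. For $1\le j\le a$, put $s_j=3(j-1)a$ and $v_j=s_j+2a$. Let $B^j$ be the part of \eqref{eq:mvn} which comes from the increments of $W$ after $s_j$. On $[v_j-a,v_j+1]$ the difference $B-B^j$ is smooth.

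By scaling and the Gaussian tails of suprema, the following two properties hold for all $j\le a$, except with probability $Ca\exp(-a^{2-2H}/C)$:
\[
\sup_{[v_j-a,\,v_j+1]}|(B-B^j)'|\le b_0/2,\qquad\sup_{r\ge a}(B_{v_j-r}-B_{v_j}-b_0r)\le0 .
\]
When they hold, \eqref{eq:low} gives $X_{v_j}\ge-\rho-U_j$, where
\[
U_j=\sup_{0\le r\le a}\big(B^j_{v_j-r}-B^j_{v_j}-b_0r/2\big).
\]
Since $b\ge-m_0$ below $L$, the event
\[
E_j=\big\{B^j_{v_j+1}-B^j_{v_j}\ge U_j+L+\rho+m_0+b_0\big\}
\]
then forces $\tau_L\le v_j+1$.

The events $E_j$ are independent, because they involve disjoint increments of $W$. The increments of $B^j$ are conditional expectations of those of $B$. By Jensen's inequality, $\E U_j$ is bounded uniformly in $a$. So is the variance of the part of $B^j_{v_j+1}-B^j_{v_j}$ which is measurable at time $v_j$. The remaining part of this increment is an independent Gaussian variable with a fixed positive variance. Hence $\Pb(E_j)\ge1/C$, and
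\[
\Pb(\tau_L>3a^2)\le Ca\exp(-a^{2-2H}/C)+(1-1/C)^a .
\]
All moments of $\tau_L$ are thus finite, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Examples and limits of the result}\label{sec:ex}
{\bf Example 1.} The leaky integrate-and-fire neuron with fractional noise is
\[
\dint X_t=(-\lambda X_t+I(t))\,\dint t+\dint B_t,\qquad\lambda>0 .
\]
If the input $I\in\mathcal C^2$ is bounded together with its two derivatives, Assumptions \ref{A} and \ref{B} hold. The firing time is then simulated exactly, for every $H$ and every threshold, with all moments of the cost finite. For constant $I$ this is the fractional Ornstein--Uhlenbeck process. Its Brownian version is treated in \cite{HZ} by truncating the drift, which introduces a bias.

\medskip\noindent{\bf Example 2.} The drifts $2+\sin x$, $1+\arctan(1-x)$ and $-\arctan x$, used as tests in \cite{HZ}, all satisfy Assumptions \ref{A} and \ref{B}. Theorem \ref{thm:conf} covers them for every $H$. No sign condition on $b^2+b'$ and no conditioning on $\{\tau_L\le t_0\}$ is required.

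\medskip
The result has three limits. First, the moment bound of Theorem \ref{thm:main} is void when $\tau_L$ has heavy tails, as for $b=0$, where $\Pb(\tau_L>t)=t^{H-1+o(1)}$ \cite{Molchan}. The algorithm then remains exact and stops a.s., and Corollary \ref{cor:t0} still applies. Second, the cancellation in Lemma \ref{lem:cell} uses a primitive of the drift, so the proof does not cover general systems in higher dimension. Third, the exponent $\kappa$ and the constants have not been optimised. They are large, especially for $H$ near $0$ or $1$, and the algorithm has not been implemented.

\end{document}
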